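\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\langle 1\rangle}
\newcommand{\End}{\operatorname{End}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}

\begin{document}

\title[Classical groups over Leavitt algebras]{The Isomorphism Problem for classical groups over Leavitt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the linear, unitary, symplectic and orthogonal groups over a Leavitt algebra $L_n$, with coefficients in a finite field of odd order, give finitely presented simple groups with Kazhdan's property (T), and we classify these simple groups up to isomorphism. The orthogonal and symplectic families coincide when $n$ is even, and are disjoint when $n$ is odd.
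\end{abstract}

\maketitle

\section*{Introduction}

Among the infinite finitely presented simple groups, the Higman-Thompson groups $G_{n,r}^+$ \cite{Higman} play the role that the alternating groups play among the finite ones. Pardo \cite{Pardo} completed their classification by representing $G_{n,r}$ as a group of unitary matrices over the Leavitt algebra $L_n$, and then applying a theorem of Abrams, \'Anh and Pardo \cite{AAP}: the complete invariant is the pair $n$, $\gcd(r,n-1)$. The classification was later extended to other groups of homeomorphisms of the Cantor set \cite{DM, Matui}.

The matrices used by Pardo are the analogues of permutation matrices. This suggests that the full matrix groups over $L_n$ should play the role of the finite classical groups, and for the general linear group there is recent evidence. Following the work of Khanh on the binary case \cite{Khanh}, Khanh and Thanh \cite{KT} proved that over a finite field the unit group of $L_n$ is finitely presented, and simple modulo scalars. We know of no such results for the groups preserving a form, not even for the unitary group which appears in \cite{Pardo}.

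In this paper we treat all four classical types over $\F_q$, for $q$ odd. Taking commutator subgroups modulo scalars, we get groups
$$PSL_r(n,q),\qquad PSU_r(n,q),\qquad PSp_r(n,q),\qquad P\Omega_r^{\delta}(n,q),$$
where $n\geq 2$, $r\geq 1$ is the size of the matrices (even in the symplectic case), and $\delta$ is the determinant of the quadratic form modulo squares. We show that all of them are infinite, simple and finitely presented. Unlike the Higman-Thompson groups, and like some of the Kac-Moody groups of Caprace and R\'emy \cite{CR}, they have property (T). Then we solve their isomorphism problem (Theorem \ref{Th:Main}). The answer includes an infinite family of exceptional isomorphisms:
\begin{quotation}
The groups $P\Omega_r^{\delta}(n,q)$ and $PSp_s(n,q)$ are isomorphic if and only if $n$ is even and $\gcd(r,n-1)=\gcd(s,n-1)$.
\end{quotation}
Behind it lies the fact that, for $n$ even, $L_n$ cannot tell the quaternions from the $2\times 2$ matrices, even when the involutions are taken into account.

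Two questions are left open. We do not treat characteristic $2$. Nor do we settle the larger problem that grew out of \cite{AAP}, the algebraic Kirchberg-Phillips question \cite{AAS}, which a classification over arbitrary Leavitt path algebras would have to face.

The paper is organized as follows. In Section 1 we define the groups and classify hermitian modules over $L_n$. In Section 2 we prove simplicity, finite presentability and property (T); here the theorem of Khanh and Thanh is an input. In Section 3 we classify the underlying algebras with involution. In Section 4 we show that each simple group determines its algebra with involution, and the main result follows. Theorems of this last kind for full matrix groups over rings are due to Golubchik and Mikhalev \cite{GM} and to Zelmanov \cite{Z}. We give a direct proof for the simple groups, modelled on Dye's argument for von Neumann algebras \cite{Dye}.

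\section{Basics on classical groups over Leavitt algebras}

Our references are \cite{AAS} for Leavitt algebras and \cite{Knus} for hermitian forms.

Throughout, $k=\F_q$ with $q$ odd, and $n\geq 2$. The Leavitt algebra $L_n$ is the $k$-algebra generated by $x_1,\dots,x_n,y_1,\dots,y_n$ subject to $x_iy_j=\delta_{ij}$ and $\sum_j y_jx_j=1$. It is central simple, and $K_0(L_n)=\Z/(n-1)$ is generated by the class of $1$. It has a $k$-linear involution with $y_i^*=x_i$. For a word $I=i_1\cdots i_l$ we write $y_I=y_{i_1}\cdots y_{i_l}$ and $x_I=y_I^*$. The monomials $y_Ix_J$ span $L_n$.

\begin{defi}
A \emph{classical algebra} is a ring with involution $R=A\otimes_k L_n$, where $A=M_r(C)$ has the involution $a^*=B^{-1}\bar{a}^{\,t}B$, and $(C,B)$ is of one of the following types.
\begin{enumerate}
\item \emph{Linear}: $C=k\times k$ with the exchange involution, and $B=I_r$.
\item \emph{Unitary}: $C=\F_{q^2}$ with $\bar c=c^q$, and $B=I_r$.
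\item \emph{Symplectic}: $C=k$, and $B$ is invertible and alternating.
\item \emph{Orthogonal}: $C=k$, and $B$ is invertible and symmetric, of determinant $\delta\in k^\times/k^{\times 2}$.
\end{enumerate}
We put
$$U=U(R)=\{u\in R\mid u^*u=uu^*=1\},\quad U^+=[U,U],\quad S(R)=U^+/(U^+\cap C).$$
The groups $S(R)$ are the four families in the Introduction.
\end{defi}

In the linear case $U\cong GL_r(L_n)$, and in the orthogonal case with $B=I_r$ we recover the group $U(M_r(L_n))$ of \cite{Pardo}. In every case $R$ has center $C$, and its only $*$-invariant ideals are $0$ and $R$. Our commutators are $[g,h]=ghg^{-1}h^{-1}$.

A \emph{projection} is an element $p=p^*=p^2$, and we call it \emph{proper} if $p\neq 0,1$. We write
$$U(p)=\{u\in U\mid u-1\in pRp\}\cong U(pRp),\qquad U^+(p)=[U(p),U(p)].$$
A \emph{hermitian module} is a finitely generated projective right module with a nonsingular hermitian form. An example is $pR$ with the form $\xi^*\eta$; for $p=1$ we denote it by $\one$. We write $-P$ for $P$ with the negated form, $mP$ for the orthogonal sum of $m$ copies of $P$, and $H(M)$ for the hyperbolic module on a projective module $M$. If $f$ is a hermitian $A$-module and $f_L=f\otimes_kL_n$, then the defining relations of $L_n$ give
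\begin{equation}\label{E:n}
f_L\cong nf_L.
\end{equation}

\begin{lem}\label{L:words}
Let $F$ be a finite subset of $R$, and let $0\neq b\in R$.
\begin{enumerate}
\item There exists $l\geq 2$ such that, for any words $I,I'$ of length $l$, some word $J$ satisfies $x_Jay_I=x_Jay_{I'}=0$ for all $a\in F$.
\item There is a word $W$ with $x_Way_W\in A$ for all $a\in F$.
\item There are words $I,J$ with $0\neq x_Iby_J\in A$.
\end{enumerate}
\end{lem}
\begin{proof}
Write the elements of $F$ as $A$-linear combinations of $t$ monomials in all, whose words have length at most $d$.

(1) Take $s\geq 2$ with $n^s>2t$, and $l=d+s$. The elements $ay_I$, $ay_{I'}$ involve at most $2t$ monomials, all of the form $y_V$ with $|V|\geq s$. Choose $J$ of length $s$ which is not an initial segment of any such $V$.

(2) Take $W=1^d2$. For $|I|,|J|\leq d$, the element $x_Wy_Ix_Jy_W$ is $0$ or $1$, and it is $0$ whenever $|I|\neq |J|$.

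(3) Since $\sum_{|J|=s}y_Jx_J=1$ for all $s$, there is $J$ such that $by_J=\sum_i a_iy_{I_i}$, with distinct words $I_i$ and $0\neq a_1\in A$. Then $x_{I_1}by_J-a_1$ is a combination of monomials $y_V$ and $x_V$ with $V$ nonempty. These are killed by the operation in (2).
\end{proof}

Let $GW_0$ denote the Grothendieck group of hermitian modules. By hermitian Morita theory, hermitian $A$-modules correspond to forms over $C$ of the same type as $B$, and $\one$ corresponds to $B$. Hence
\begin{equation}\label{E:GW}
(GW_0(A),\one)\cong
\begin{cases}
(\Z,\ r) & \text{in the linear and unitary cases},\\
(\Z,\ r/2) & \text{in the symplectic case},\\
(\Z\oplus k^\times/k^{\times 2},\ (r,\delta)) & \text{in the orthogonal case}.
\end{cases}
\end{equation}
Moreover, a hermitian $A$-module embeds in every one of larger rank. We quote the following computation.

\begin{theor}\label{Th:GW} {\rm (Corti\~nas \cite{Cort})}
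Extension of scalars induces an isomorphism $GW_0(A)/(n-1)\cong GW_0(R)$. The groups $H_1(U_\infty,\Z)$ and $H_2(U_\infty,\Z)$ are finite, where $U_\infty=\bigcup_mU(M_m(R))$.
\end{theor}

\begin{rema}
Let us explain how this is read off. The distinguished triangle for Leavitt path algebras in \cite{Cort} gives a long exact sequence
$$GW_i(A)\xrightarrow{\,1-n\,}GW_i(A)\longrightarrow GW_i(R)\longrightarrow GW_{i-1}(A)\xrightarrow{\,1-n\,}GW_{i-1}(A)$$
in homotopy hermitian $K$-theory. Here this theory agrees with the usual one \cite{CV}, because $2$ is invertible and $A$, $R$ are $K$-regular \cite{ABC}. The group $GW_{-1}(A)$ is an odd Witt group \cite{Sch} of a semisimple ring, so it vanishes \cite{Ran}. For $i\geq 1$ the group $GW_i(A)$ is finite \cite{Fried, Quillen}, and hence so is $GW_i(R)$. The latter are the homotopy groups of a connected $H$-space with the homology of $U_\infty$.
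\end{rema}

The next result will be used constantly, often without mention.

\begin{prop}\label{P:forms}
Let $R$ be a classical algebra.
\begin{enumerate}
\item If $P$ and $Q\neq 0$ are hermitian modules, then $Q\cong P\perp P'$ with $P'\neq 0$.
\item Nonzero hermitian modules with the same class in $GW_0(R)$ are isometric.
\item An isometry between two proper orthogonal summands of a hermitian module extends to an isometry of the whole module.
\item If $p\neq 0$ is a projection, then $pRp$ is a classical algebra with center $Cp$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Take $\xi,\eta\in Q$ with nonzero inner product. By Lemma \ref{L:words}(3) and (2), for suitable words $I,J,W$ the Gram matrix of $\xi y_Iy_W$ and $\eta y_Jy_W$ is a nonzero matrix over $A$. As $A$ is semisimple, the form which it defines on $A^2$ has a nonzero nonsingular summand $f$. So $f_L$ is an orthogonal summand of $Q$. By \eqref{E:n} we have $f_L\cong n^sf_L$ for all $s$, and therefore $H(R^m)=H(A^m)_L$ is a proper orthogonal summand of $Q$ for every $m$. Finally, $P\perp -P\cong H(P)$ is an orthogonal summand of some $H(R^m)$.

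(2) By (1), the commutative semigroup of isometry classes of nonzero hermitian modules is a group. Hence it coincides with $GW_0(R)$.

(3) By (2), the two orthogonal complements are isometric.

(4) Every element of $GW_0(A)/(n-1)$ is the class of a nonzero module. So $pR\cong f_L$ for some $f$, by Theorem \ref{Th:GW} and (2), and then $pRp\cong \End_A(f)\otimes_k L_n$.
\end{proof}

We index the standard basis of $H(R^m)$ by $\pm1,\dots,\pm m$, so that $(ae_{ij})^*=a^*e_{-j,-i}$. For $|i|\neq |j|$ and $a\in R$, the matrix
$$t_{ij}(a)=1+ae_{ij}-a^*e_{-j,-i}$$
is unitary, and $t_{ij}(a)t_{ij}(b)=t_{ij}(a+b)$. If $|i|,|j|,|l|$ are distinct, then
\begin{equation}\label{E:t}
[t_{ij}(a),t_{jl}(1)]=t_{il}(a),\qquad (t_{ij}(a)-1)(t_{jl}(1)-1)=ae_{il}.
\end{equation}

\begin{lem}\label{L:span}
For any projection $p\neq 0$, the elements $u-1$ with $u\in U^+(p)$ generate $pRp$ as an additive group.
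\end{lem}
\begin{proof}
We can assume that $p=1$. The additive group $T$ generated by these elements is closed under multiplication and under conjugation by $U$. Choose a projection $e$ with $eR\cong H(R^3)$. By \eqref{E:t}, $T$ contains $eRe$. Every proper projection $e'$ is conjugate to one below $e$, so that $e'Re'\subseteq T$. Now write $1$ as a sum of three nonzero orthogonal projections, to see that these corners span $R$.
\end{proof}

In particular $U^+\cap C$ is the center of $U^+$, so that $U$ determines $S(R)$.

\begin{lem}\label{L:stable}
If $p<p_1$ are projections, then $H_i(U(p),\Z)\rightarrow H_i(U(p_1),\Z)$ has finite image for $i=1,2$.
\end{lem}
\begin{proof}
A class which vanishes in $U_\infty$ vanishes in the unitary group of some module $m\one=pR\perp P$. Since $P$ embeds in $(p_1-p)R$, it also vanishes in $U(p_1)$. Now apply Theorem \ref{Th:GW}.
\end{proof}

\section{Simplicity and finite presentation}

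We use a hermitian version of the complexes of embeddings familiar from homological stability (cf.\ \cite{SW}). For a projection $p\neq 0$, let $\Sigma(p)$ be the simplicial complex whose simplices are the sets $\{v_0,\dots,v_m\}\subset R$ such that $v_i^*v_j=\delta_{ij}$ and $\sum_i v_iv_i^*<p$. It is nonempty, and the link of a vertex $v$ is $\Sigma(p-vv^*)$.

\begin{lem}\label{L:complex}
The complex $\Sigma(p)$ is connected, of diameter at most $6$, and simply connected.
\end{lem}
\begin{proof}
Fix a vertex $z$ and a finite subcomplex $K$. By Lemma \ref{L:words}(1), there are words $I,J$ with $x_Jz^*vy_I=0$ for all vertices $v$ of $K$. So the simplicial map $v\mapsto vy_I$ sends $K$ into the star of $zy_Jy_1$.

The link of $v$ is nonempty and is contained in the link of $vy_I$. Hence $v$ and $vy_I$ are at distance at most $2$, which gives the first two assertions. In particular all vertex links are connected. It follows that replacing one vertex $v$ of an edge loop by $vy_I$ does not change the free homotopy class of the loop. After all its vertices have been replaced, the loop lies in a star.
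\end{proof}

By Proposition \ref{P:forms}(3), $U$ acts transitively on the ordered simplices of $\Sigma(1)$ of each dimension. The pointwise stabilizer of a simplex is of the form $U(p)$ with $p$ proper. Fix an edge $\{v_0,v_1\}$, and put
$$p_0=1-v_0v_0^*,\qquad \sigma=1-(v_0-v_1)(v_0-v_1)^*.$$
The unitary $\sigma$ interchanges $v_0$ and $v_1$, so Lemma \ref{L:complex} gives
\begin{equation}\label{E:gen}
U=\bigcup_{m\leq 6}U(p_0)\,\bigl(\sigma U(p_0)\bigr)^m.
\end{equation}
Thus $U$ is generated by the subgroups $U(p)$ with $p$ proper. Each of these is conjugate into $U(e)$, for any given projection $e\neq 0$, and so $U=U^+U(e)$. Taking $e=1-p$, we obtain:
\begin{equation}\label{E:conj}
\text{if $u\in U(p)$ with $p$ proper, then $U$-conjugates of $u$ are $U^+$-conjugates.}
\end{equation}

\begin{lem}\label{L:gen}
The group $U^+$ is generated by the $U^+(p)$ with $p$ proper, and it has finite index in $U$.
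\end{lem}
\begin{proof}
Let $N$ be the normal subgroup of $U$ generated by the $U^+(p)$. For a vertex $v$ of $\Sigma(1)$, define $\iota_v(u)=vuv^*+1-vv^*$, an isomorphism from $U$ onto $U(vv^*)$. If $v,w$ are adjacent, then $\iota_v(u)$ and $\iota_w(u)$ are conjugate in $U(vv^*+ww^*)$, and so they agree modulo $N$. By connectedness, all the $\iota_v$ induce the same map $U\rightarrow U/N$. This map is onto, as the groups $U(vv^*)$ generate $U$. Its image is abelian, since $\iota_v(U)$ and $\iota_w(U)$ commute for adjacent $v,w$. Hence $N=U^+$.

The last assertion follows from $U=U^+U(p_0)$ and Lemma \ref{L:stable}.
\end{proof}

\begin{theor}\label{Th:simple}
Every subgroup $N\not\subseteq C$ of $U$ which is normalized by $U^+$ contains $U^+$. Hence $U^+$ is perfect, and $S(R)$ is an infinite simple group.
\end{theor}
\begin{proof}
Take $h\in N\setminus C$, and let $l$ be given by Lemma \ref{L:words}(1) for $F=\{1,h\}$. The corners $eRe$, where $e=y_Ix_I+y_{I'}x_{I'}$ for distinct words of length $l$, span $R$. By Lemma \ref{L:span}, there are such an $e$ and some $u\in U^+(e)$ with $g=[h,u]\neq 1$. Choose $J$ with $x_Je=x_Jhe=0$, and put $p=1-y_Jx_J$. Then $g\in N\cap U(p)$.

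Embed $H(R^2)$ as a proper summand of $(1-p)R$. We work in the unitary group of $pR\perp H(R^2)=R^2\oplus pR\oplus R^2$, which meets $N$ in a normal subgroup by \eqref{E:conj}. It contains the matrices
$$\tau(X,Y)=\begin{pmatrix}1&-X^*&Y\\0&1&X\\0&0&1\end{pmatrix},\qquad X\colon R^2\rightarrow pR,\quad Y+Y^*=-X^*X,$$
and we have
$$[g,\tau(X,Y)]=\tau((g-1)X,Y''),\qquad [\tau(X,Y),\tau(X',Y')]=\tau(0,X'^*X-X^*X')$$
for some $Y''$. Taking $X=(\xi,0)$ and $X'=(0,\eta)$ with $\xi,\eta\in pR$, we get
$$[[g,\tau(X,Y)],\tau(X',Y')]=t_{2,-1}(\eta^*(g-1)\xi)\in N.$$
The ideal generated by $g-1$ is nonzero and $*$-invariant, so it is $R$. Thus $t_{2,-1}(R)\subseteq N$. Permuting the basis, we see that $N$ contains all the $t_{ij}(R)$.

The element $w=t_{12}(1)t_{21}(-1)t_{12}(1)\in N$ interchanges the two hyperbolic planes. If $f$ is the projection on one of them, then $[[u,w],u']=[u,u']$ for all $u,u'\in U(f)$. Hence $U^+(f)\subseteq N$, and $U^+\subseteq N$ by \eqref{E:conj} and Lemma \ref{L:gen}.

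Finally, by \eqref{E:t} the group $[U^+,U^+]$ contains a copy of $t_{12}(R)$, which is infinite.
\end{proof}

Now we transfer finiteness properties from linear groups. We quote two facts about the finitely generated ring $\Lambda=C\otimes_kL_n$:
\begin{enumerate}
\item The unit group of a Leavitt algebra over a finite field is finitely presented \cite{KT}. Hence so is $GL_1(\Lambda)$.
\item The elementary group $E_3(\Lambda)$ has property (T) \cite{EJ}.
\end{enumerate}
The inclusion of $U(p)$ in $U$ does not visibly factor through a linear group, but its double does.

\begin{lem}\label{L:double}
Let $p,p'$ be nonzero orthogonal projections with $p+p'\neq 1$ and $p'R\cong -pR$, and let $u\mapsto u'$ be the resulting isomorphism $U(p)\rightarrow U(p')$. Then the homomorphism $u\mapsto uu'$ factors as
$$U(p)\longrightarrow GL_1(\Lambda)\subset GL_3(\Lambda)\longrightarrow U.$$
\end{lem}
\begin{proof}
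Put $P=pR$. The diagonal and the antidiagonal of $P\perp -P$ are complementary totally isotropic submodules. They identify $P\perp -P$ with $H(P)$, and $uu'$ with the isometry induced by the automorphism $u$ of $P$. The module $M=e_{11}R$ satisfies $\End(M)=\Lambda$, $M^r\cong R$ and $M^n\cong M$, so that $M\cong P\oplus Q$ for some $Q$. Embedding $H(Q\oplus M^2)$ in $(1-p-p')R$, we make $H(M^3)$ an orthogonal summand of $\one$, and $GL_3(\Lambda)$ acts on it.
\end{proof}

\begin{theor}\label{Th:fp}
The groups $U$, $U^+$ and $S(R)$ are finitely presented and have property {\rm (T)}.
\end{theor}
\begin{proof}
By Lemma \ref{L:gen} and the finiteness of $C$, it is enough to deal with $U$. Choose a proper projection $p>p_0$. Choose also $p',p''$ with $p'R\cong p''R\cong -pR$, such that $p,p',p''$ are pairwise orthogonal. With the notation of Lemma \ref{L:double},
\begin{equation}\label{E:comm}
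[u,v]=[uu',vv'']\qquad\text{for all } u,v\in U(p).
\end{equation}

\emph{Finite generation.} By \eqref{E:comm}, $U^+(p)$ lies in the subgroup generated by two homomorphic images of $GL_1(\Lambda)$. By Lemma \ref{L:stable}, $U(p_0)$ lies in finitely many cosets of $U^+(p)$. So $U$ is finitely generated by \eqref{E:gen}. By Proposition \ref{P:forms}(4), so is $U(e)$ for every projection $e$.

\emph{Finite presentation.} Write $U$ as the direct limit of a sequence of epimorphisms of finitely presented groups $\Gamma_1\rightarrow \Gamma_2\rightarrow\cdots$. We claim that the inclusion $U(p_0)\rightarrow U$ lifts to a homomorphism into some $\Gamma_j$.

Write $U(p)=F/N$ and $U(p_0)=F_0/N_0$, with $F_0\leq F$ free of finite rank and $N_0=N\cap F_0$. Let $\alpha,\alpha'\colon F\rightarrow \Gamma_j$ lift $u\mapsto u$ and $u\mapsto u'$, respectively. For $j$ large, $\alpha(F)$ and $\alpha'(F)$ commute. By Lemma \ref{L:double}, the map $u\mapsto uu'$ factors through a finitely presented group. So for $j$ large it lifts to $\Gamma_j$, and the lift agrees with the product $\alpha\alpha'$ on the generators of $F$. Then $\alpha(w)=\alpha'(w)^{-1}$ for all $w\in N$. Therefore $\alpha(N)$ commutes with $\alpha(F)$, that is, $\alpha$ kills $[F,N]$.

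By Hopf's formula and Lemma \ref{L:stable}, the image of $N_0\cap[F_0,F_0]$ in $N/[F,N]$ is finite. Also, $N_0/(N_0\cap[F_0,F_0])$ is a finitely generated abelian group. Hence $\alpha(N_0)$ is finitely generated. As it is trivial in $U$, it becomes trivial when $j$ is increased. This proves the claim.

The group $U$ acts on the simply connected complex $\Sigma(1)$ with one orbit of simplices in each dimension, and with finitely generated edge stabilizers. By Brown's theorem \cite{Brown}, $U$ is obtained from the vertex stabilizer $U(p_0)$ by adding finitely many generators and relations. By the claim, the identity of $U$ lifts to some $\Gamma_j$. So $U$ is a retract of a finitely presented group, and it is finitely presented.

\emph{Property} (T). By the Delorme-Guichardet theorem, it is enough to show that every isometric action of $U$ on a Hilbert space has bounded orbits. Call $X\subseteq U$ bounded if $X\cdot 0$ is bounded; a product of two bounded sets is bounded. By Whitehead's Lemma, the factorization in Lemma \ref{L:double} sends $U^+(p)$ into $E_3(\Lambda)$. Thus, by \eqref{E:comm}, the set $X$ of commutators of elements of $U^+(p)$ is bounded.

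We use \cite[Theorem 2.2]{BIP}: if $H\leq G$, and for each $m$ there is $g\in G$ such that the groups $g^iHg^{-i}$ ($0\leq i\leq m$) commute pairwise, then every element of $[H,H]$ is a product of two commutators of $G$. It applies to $H=U^+(p_0)$ and $G=U^+(p)$, with $g$ a cycle of odd length on orthogonal copies of $p_0R$ inside $pR$. As $H$ is perfect, we get $U^+(p_0)\subseteq XX$. So $U(p_0)$ is bounded by Lemma \ref{L:gen}, and $U$ is bounded by \eqref{E:gen}.
\end{proof}

\section{Isomorphisms of Leavitt algebras with involution}

In this section, all isomorphisms are ring isomorphisms preserving the involution. We need two sources of them. The first is the one used in \cite{Pardo}.

\begin{theor}\label{Th:AAP} {\rm (\cite[Theorem 4.14]{AAP})}
If $\gcd(l,n-1)=1$, then $L_n\cong M_l(L_n)$.
\end{theor}

The isomorphism constructed there sends $x_i$ and $y_i$ to mutually adjoint matrices (see \cite[Section 2]{Pardo}), so it does preserve the involution.

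The second source is responsible for the exceptional isomorphisms. Let $\mathbb{H}$ be the quaternion algebra generated by $i,j$ with $i^2=j^2=-1$ and $ij=-ji$, with the involution $i^*=-i$, $j^*=-j$.

\begin{prop}\label{P:quat}
If $n$ is even, then $\mathbb{H}\otimes_kL_n\cong M_2(L_n)$.
\end{prop}
\begin{proof}
In $M_2(L_n)=M_2(k)\otimes_kL_n$, put
$$i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad t=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad w_a=y_{2a-1}+iy_{2a}\quad(1\leq a\leq n/2).$$
Then $w_a^*w_b=2\delta_{ab}$. Hence
$$e=\frac12\sum_aw_aw_a^*=\frac12\Bigl(1+i\sum_a(y_{2a}x_{2a-1}-y_{2a-1}x_{2a})\Bigr)$$
is a projection, with $ew_a=w_a$, $ie=ei$ and $tet=1-e$. So the element $j=t(2e-1)$ satisfies
$$j^2=-1,\qquad j^*=-j,\qquad ij=-ji,\qquad jej^{-1}=1-e.$$
Put $\bar w_a=jw_aj^{-1}$. Then $\bar w_a^*\bar w_b=2\delta_{ab}$, $w_a^*\bar w_b=0$ and $\sum_a(w_aw_a^*+\bar w_a\bar w_a^*)=2$. Thus the elements
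$$z_{2a-1}=\frac12(w_a+\bar w_a),\qquad z_{2a}=-\frac i2(w_a-\bar w_a)$$
satisfy $z_b^*z_c=\delta_{bc}$ and $\sum_bz_bz_b^*=1$. They commute with $i$. They also commute with $j$, since conjugation by $j$ negates $i$ and interchanges $w_a$ and $\bar w_a$.

So $y_b\mapsto z_b$ defines a $*$-homomorphism $\mathbb{H}\otimes_kL_n\rightarrow M_2(L_n)$, which is injective by simplicity. Its image contains $w_a=z_{2a-1}+iz_{2a}$, and hence also $e$, $t=j(2e-1)$ and $tw_at=y_{2a-1}-iy_{2a}$. Therefore it is onto.
\end{proof}

\begin{rema}
This proof works over any field of characteristic different from $2$. Over the reals, the corresponding statement for Cuntz algebras follows from the classification theorem of Boersema, Ruiz and Stacey \cite{BRS}.
\end{rema}

\begin{theor}\label{Th:rings}
Let $R$, $R'$ be classical algebras with parameters $(n,q,r)$ and $(n',q',r')$. Then $R\cong R'$ if and only if $n=n'$, $q=q'$, $\gcd(r,n-1)=\gcd(r',n-1)$, and one of the following holds:
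\begin{enumerate}
\item[(a)] both are linear, or both are unitary;
\item[(b)] $n$ is even, and each of them is orthogonal or symplectic;
\item[(c)] $n$ is odd, both are symplectic, and $\gcd(r/2,n-1)=\gcd(r'/2,n-1)$;
\item[(d)] $n$ is odd, both are orthogonal, and either $r$ is odd or $\delta=\delta'$.
\end{enumerate}
\end{theor}
\begin{proof}
Suppose that $R\cong R'$. The center with its involution determines $q$, and it tells whether $R$ is linear, unitary or neither. The group $K_0(R)$ determines $n$, and the order of the class of $1$ determines $\gcd(r,n-1)$. It remains to consider the case $C=k$ with $n$ odd. By \eqref{E:GW} and Theorem \ref{Th:GW}, the pair $(GW_0(R),\one)$ is
$$(\Z/(n-1),\ r/2)\qquad\text{or}\qquad(\Z/(n-1)\oplus k^\times/k^{\times 2},\ (r,\delta)),$$
according as $R$ is symplectic or orthogonal. So the order of the group determines the type. In the first case, the order of $\one$ determines $\gcd(r/2,n-1)$. In the second case $\gcd(r,n-1)$ determines the parity of $r$, and when $r$ is even, $\delta$ is trivial if and only if $\one$ is divisible by $2$.

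Conversely, assume that the conditions hold. Suppose first that $R$ and $R'$ have the same type, so that $R'=\End_R(f_L)$, where $f$ is the hermitian $A$-module corresponding to $B'$. Two elements of the same order in $\Z/(n-1)$ differ by a unit. It follows that there is $l\geq 1$, prime to $n-1$, such that
$$f\equiv l\one \pmod{(n-1)GW_0(A)}.$$
Indeed, only the determinant in the orthogonal case needs a comment. If $n$ is even, it disappears modulo $n-1$. If $n$ is odd, then $l$ is odd, so we only need $\delta=\delta'$. For $r$ odd this can be arranged by multiplying $B'$ by a scalar, which does not change $R'$.

By Proposition \ref{P:forms}(2) we have $f_L\cong l\one$. Hence $R'\cong M_l(R)\cong R$ by Theorem \ref{Th:AAP}.

Finally, since $k$ is finite, $\mathbb{H}$ is $M_2(k)$ with its symplectic involution. So the symplectic algebra of size $r$ is $M_{r/2}(\mathbb{H}\otimes_kL_n)$. For $n$ even, Proposition \ref{P:quat} shows that it is isomorphic to the orthogonal algebra $M_r(L_n)$. This reduces (b) to the case already treated.
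\end{proof}

\section{The main result}

It remains to recover $R$ from $S(R)$. If $p$ is a proper projection, then $U(p)\cap C=1$, and we identify $U^+(p)$ with its image in $S(R)$. By Theorem \ref{Th:simple} this group is quasisimple, that is, perfect and simple modulo its center.

We will use the following standard fact. If an element of $S(R)$ centralizes a perfect subgroup, then its lifts to $U^+$ centralize the preimage of that subgroup. The reason is that taking commutators with a lift defines a homomorphism from the perfect subgroup to $C^\times$.

\begin{lem}\label{L:local}
Let $p,e$ be proper projections. The following hold in $S(R)$.
\begin{enumerate}
\item $U^+(p)\subseteq U^+(e)$ if and only if $p\leq e$.
\item $U^+(p)$ and $U^+(e)$ commute if and only if $pe=0$.
\item If $s\in S(R)$ is represented by a scalar multiple of $1-2p$, then the second derived group of its centralizer has exactly two quasisimple normal subgroups, namely $U^+(p)$ and $U^+(1-p)$.
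\end{enumerate}
\end{lem}
\begin{proof}
The ``if'' parts of (1) and (2) are clear. An inclusion in $S(R)$ gives an inclusion in $U$, by taking derived groups of the preimages. So (1) follows from Lemma \ref{L:span}. If the two groups commute in $S(R)$, then they commute in $U$, and so $pRp$ commutes with $eRe$. Hence $pe$ is a projection with commutative corner, and $pe=0$. This proves (2).

(3) Let $G\leq U^+$ be the preimage of the centralizer. The map $g\mapsto[g,1-2p]$ is a homomorphism $G\rightarrow C^\times$, whose kernel lies in $U(p)\times U(1-p)$. Hence the second derived group of $G$ is $U^+(p)\times U^+(1-p)$. Its image in $S(R)$ is a central product of two quasisimple groups, and the assertion follows.
\end{proof}

From now on, we fix classical algebras $R$, $R'$ and an isomorphism $\varphi\colon S(R)\rightarrow S(R')$. Call a proper projection $p\in R$ \emph{good} if $pR$ is an orthogonal sum of four isometric modules. Every proper projection lies below a good one.

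\begin{lem}\label{L:theta}
For each good $p$ there is a unique proper projection $\theta(p)\in R'$ such that $\varphi(U^+(p))=U^+(\theta(p))$. The map $\theta$ preserves and reflects order and orthogonality, and it is equivariant for conjugation by $S(R)$. If $p_1,\dots,p_m$ are pairwise orthogonal good projections with sum $p\neq 1$, then $\theta(p)=\sum_i\theta(p_i)$.
\end{lem}
\begin{proof}
Write $p=e_1+e_2+e_3+e_4$, where the $e_iR$ are orthogonal and isometric. Put $a=1-2(e_1+e_2)$ and $b=1-2(e_3+e_4)$. Then $a\in U^+(e_1+e_2)$, since it is the commutator of $1-2e_1$ with a unitary interchanging $e_1$ and $e_2$. Similarly $b\in U^+(e_3+e_4)$. By \eqref{E:conj}, $a$ and $b$ are conjugate in $U^+$.

Choose conjugate lifts $\tilde a,\tilde b\in U^+(R')$ of $\varphi(a),\varphi(b)$. They commute, because $a$ centralizes a perfect subgroup containing $b$. Also $\tilde a^2=\tilde b^2=\lambda$ is a scalar. So $\lambda^{-1}\tilde a\tilde b$ is a nonscalar unitary of order $2$, and it equals $1-2p'$ for a proper projection $p'$. As $ab=1-2p$, Lemma \ref{L:local}(3) shows that $\varphi(U^+(p))$ is $U^+(p')$ or $U^+(1-p')$. Uniqueness, equivariance and the assertions about order and orthogonality follow from Lemma \ref{L:local}(1) and (2).

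Finally, suppose that $d=\theta(p)-\sum_i\theta(p_i)$ is nonzero. Then $\varphi^{-1}(U^+(d))$ is a nonabelian subgroup of $U^+(p)$ which centralizes every $U^+(p_i)$. By Lemma \ref{L:span} it lies in the commutative set $1-p+\sum_iCp_i$, which is impossible.
\end{proof}

The next result shows that $\varphi$ respects sums. The point is that the vanishing of a sum of unitaries can be expressed as the orthogonality of two projections.

\begin{prop}\label{P:corner}
For each good $p$ there is a $*$-isomorphism of rings
$$\Phi_p\colon pRp\longrightarrow\theta(p)R'\theta(p)$$
such that $\Phi_p(u-1)=\varphi(u)-1$ for all $u\in U^+(p)$.
\end{prop}
\begin{proof}
Denote the two corners by $R_0$ and $R_0'$, and regard $\varphi$ as an isomorphism $U^+(R_0)\rightarrow U^+(R_0')$. We claim that, for $u_1,\dots,u_s\in U^+(R_0)$,
\begin{equation}\label{E:sum}
u_1+\cdots+u_s=0\quad\Longleftrightarrow\quad\varphi(u_1)+\cdots+\varphi(u_s)=0.
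\end{equation}
Assume the claim. Taking all $u_i=1$, we see that $R$ and $R'$ have the same prime characteristic. By Lemma \ref{L:span}, every element of $R_0$ is a sum of elements of $U^+(R_0)$, and likewise for $R_0'$. Hence $\sum_iu_i\mapsto\sum_i\varphi(u_i)$ is a well-defined additive bijection. It is multiplicative, and it preserves the involution because $u^*=u^{-1}$. So it is enough to prove \eqref{E:sum}.

Fix $m\geq\max(s,4)$ prime to $qq'$. Choose matrix units $e_{ij}=e_{ji}^*$ in $R$, for $1\leq i,j\leq 2m$, with $e_{11}=p$ and $P=\sum_ie_{ii}\neq 1$. Thus $PRP=M_{2m}(R_0)$. Notice that every nonzero projection in $M_{2m}(k)\subset PRP$ is good. The group $U^+(P)$ contains the even permutation matrices, and the diagonal matrices with entries in $U^+(R_0)$.

An even permutation $\pi$ fixing $j$ lies in $U^+(P-e_{jj})$, so that $\varphi(\pi)\theta(e_{jj})=\theta(e_{jj})$. Therefore, for even $\pi$ with $\pi(j)=i$, the element $e'_{ij}=\varphi(\pi)\theta(e_{jj})$ does not depend on $\pi$. By Lemma \ref{L:theta}, the $e'_{ij}$ are matrix units compatible with the involution, and $\sum_ie'_{ii}=\theta(P)$. They identify $\theta(P)R'\theta(P)$ with $M_{2m}(R_0')$. Under this identification $\varphi$ fixes the even permutation matrices, and it acts entrywise on the diagonal matrices above.

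Now consider the projections
$$e=\sum_{i\leq m}e_{ii},\qquad f=\frac1m\sum_{i,j\leq m}e_{ij},$$
and define $e'=\theta(e)$ and $f'$ by the same formulas in the $e'_{ij}$. We show that $\theta(f)=f'$. We have $\theta(f)\leq e'$. By equivariance, $\theta(f)$ commutes with $\operatorname{diag}(u,\dots,u)$ for all $u\in U^+(R_0')$, so its entries are central. It also commutes with the even permutations of $\{1,\dots,m\}$, which form a doubly transitive group. Hence $\theta(f)=\alpha f'+\beta(e'-f')$, where $\alpha,\beta$ are central projections, and so equal to $0$ or $1$. As $\theta(f)$ and $\theta(e-f)$ are nonzero and add up to $e'$, one of them is $f'$.

Suppose that $\theta(e-f)=f'$. The projection $d=\frac12(e_{22}-e_{23}-e_{32}+e_{33})$ lies below $e-f$ and is orthogonal to $e_{11}$. So $f'\theta(d)=\theta(d)$ and $e'_{11}\theta(d)=0$. Since $f'=mf'e'_{11}f'$, we get $\theta(d)=0$, which is impossible. Thus $\theta(f)=f'$.

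Finally, choose an even permutation $\pi$ with $\pi\{1,\dots,m\}\cap\{1,\dots,m\}=\{1,\dots,s\}$, and put $g=\operatorname{diag}(u_1,\dots,u_s,1,\dots,1)\,\pi$. Then
$$fgf=\frac1m\Bigl(\sum_iu_i\Bigr)f,\qquad f'\varphi(g)f'=\frac1m\Bigl(\sum_i\varphi(u_i)\Bigr)f'.$$
The first expression vanishes if and only if $f$ and $gfg^{-1}$ are orthogonal. The second vanishes if and only if their images under $\theta$ are orthogonal. So \eqref{E:sum} follows from Lemma \ref{L:theta}.
\end{proof}

\begin{prop}\label{P:rigid}
If $S(R)\cong S(R')$, then $R$ and $R'$ are isomorphic as rings with involution.
\end{prop}
\begin{proof}
Let $e$ be any proper projection, and take a good $p\geq e$. Then $\Phi_p$ restricts to a $*$-isomorphism $\Phi_e$ from $eRe$ onto a corner of $R'$, and $\varphi(U^+(e))=U^+(\Phi_e(e))$. By Lemma \ref{L:span}, $\Phi_e$ is determined by the rule $u-1\mapsto\varphi(u)-1$. So it does not depend on $p$, and the maps $\Phi_e$ are compatible with restriction.

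Write $1=e_1+e_2+e_3+e_4$, with nonzero orthogonal projections $e_i$. Define an additive map $\Phi\colon R\rightarrow R'$ by using $\Phi_e$ on $e_iRe_j$, where $e$ is any proper sum of these projections which includes $e_i$ and $e_j$. Any three of the $e_i$ have a proper sum, and the $\Phi(e_i)$ are pairwise orthogonal. Hence $\Phi$ is a $*$-isomorphism from $R$ onto $cR'c$, where $c=\sum_i\Phi(e_i)$.

If $c\neq 1$, then $\varphi^{-1}(U^+(1-c))$ is a nontrivial subgroup of $S(R)$ which centralizes $U^+(e_i+e_j)$ for all $i\neq j$. By Lemma \ref{L:span}, the lifts of its elements are central in $R$, which is impossible. So $\Phi$ is onto.
\end{proof}

We can now put everything together.

\begin{theor}\label{Th:Main}
For $q$ odd, $n\geq 2$ and $r\geq 1$, the groups $PSL_r(n,q)$, $PSU_r(n,q)$, $PSp_r(n,q)$ {\rm (}$r$ even{\rm )} and $P\Omega_r^\delta(n,q)$ are infinite finitely presented simple groups with property {\rm (T)}. Two of them, with parameters $(n,q,r)$ and $(n',q',r')$, are isomorphic if and only if
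$$n=n',\qquad q=q',\qquad \gcd(r,n-1)=\gcd(r',n-1),$$
and one of the following holds:
\begin{enumerate}
\item[(a)] both are linear, or both are unitary;
\item[(b)] $n$ is even, and each of them is orthogonal or symplectic;
\item[(c)] $n$ is odd, both are symplectic, and $\gcd(r/2,n-1)=\gcd(r'/2,n-1)$;
\item[(d)] $n$ is odd, both are orthogonal, and either $r$ is odd or $\delta=\delta'$.
\end{enumerate}
The same conditions classify the groups $U(R)$, and also the groups $U^+(R)$.
\end{theor}
\begin{proof}
The first assertion is contained in Theorems \ref{Th:simple} and \ref{Th:fp}. For the rest, we have
$$R\cong R'\ \Rightarrow\ U(R)\cong U(R')\ \Rightarrow\ U^+(R)\cong U^+(R')\ \Rightarrow\ S(R)\cong S(R')\ \Rightarrow\ R\cong R',$$
where the last implication is Proposition \ref{P:rigid}. The result now follows from Theorem \ref{Th:rings}.
\end{proof}

\end{document}
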